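# A short proof of accelerated high-accuracy sampling from a warm start

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chewi, Lu and Zhang proved that a strongly log-concave, log-smooth distribution on $\mathbb R^d$ with condition number $\kappa$ can be sampled from a warm start with $\widetilde O(\sqrt\kappa\,d^{1/4})$ gradient queries, with polylogarithmic dependence on the accuracy. We give a short, self-contained proof that also removes two logarithmic factors. We run their reflection and half-turn dynamics for a uniformly random time and then discard all auxiliary variables. One application of Dynkin's formula shows that the resulting chain has a constant spectral gap. The proof needs no modified $L^2$ norm, no spectral calculus, no reversibility and no restricted Gaussian oracle.

## 1. Introduction

Let $\mu\propto e^{-V}$ be a probability density on $\mathbb R^d$, where $V\in C^2$ and
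$$
\alpha I\preceq\nabla^2V\preceq\beta I,\qquad 0<\alpha\le\beta,\qquad \kappa=\beta/\alpha. \tag{1}
$$
Write $D_2(\mu_0\|\mu)=\log\int(\mathrm d\mu_0/\mathrm d\mu)^2\,\mathrm d\mu$ for the Rényi divergence of order 2.

**Theorem 1.** *Assume (1). Let $\Delta\ge1$, $0<\varepsilon<1/4$ and $D_2(\mu_0\|\mu)\le\Delta$, and put $L=\Delta+\log(d\kappa/\varepsilon)$. Given one sample from $\mu_0$, the algorithm of Section 3 returns a point whose law is within $\varepsilon$ of $\mu$ in total variation. It accesses $V$ only through $\nabla V$, and its expected number of queries is at most*
$$
C\sqrt\kappa\,(d+L)^{1/4}L^{1/4}\Bigl(\Delta+\log\frac1\varepsilon\Bigr), \tag{2}
$$
*where $C$ is a universal constant. For $\Delta=O(1)$ this is $\widetilde O(\sqrt\kappa\,d^{1/4})$.*

### Previous results

The existence of a sampler with complexity $\widetilde O(\sqrt\kappa\,d^{1/4})$ is the main theorem of Chen, Chewi, Lu and Zhang [1]. It improved the bounds $\widetilde O(\kappa^{2/3}d^{1/3})$ of [3] and $\widetilde O(\sqrt\kappa\,d)$ of [4]. The precise bound for their Proximal Bouncy Particle Sampler [1, Corollary 4.4] is
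$$
C\sqrt\kappa\,(d+L)^{1/4}L^{3/4}\Bigl(\Delta+\log\frac1\varepsilon\Bigr)\log(\kappa L). \tag{3}
$$

In concurrent work, Yuan, Guo and Chen [2] gave two related samplers with complexity $\widetilde O(\sqrt\kappa\,d^{1/4})$, and extended them to targets satisfying a Poincaré inequality. Their first sampler attains (3). As in [1], its analysis uses path reversal, a half-turn estimate for affine functions and a modified $L^2$ energy. Their second sampler keeps its momentum between iterations and uses a Gaussian reference point. All three samplers call an approximate restricted Gaussian oracle (RGO), which needs its own implementation and analysis.

Smaller powers of $d$ are known [5, 6, 7]. Those results either fix $\kappa$ or are at least linear in it, so they do not imply the theorem.

### What is new

We prove the main theorem of [1] under the same hypotheses, with a bound smaller than (3) by a factor $\sqrt L\,\log(\kappa L)$. The sampler that witnesses it is a simplified variant of theirs: it has a different refreshment rule and no inner solver. We make no new claim about their exact iteration. The main contribution is the proof.

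| Step | In [1] | Here |
|---|---|---|
| Local dynamics | Reversibility by path reversal; $L^2$ semigroup (App. A) | Stationarity only (Lemma 2) |
| Effect of bounces | Smoothing and spectral bounds, Duhamel formula, affine approximation, operator comparison (Apps. C, D) | Poincaré's inequality and an integration by parts (Lemma 3) |
| Mixing | Block and polar decompositions; modified $L^2$ functional (App. B) | Dynkin's formula and Cauchy–Schwarz (Proposition 4) |
| Implementation | Proximal solver, imported RGO theorem, capped clock (Sec. 4) | Capped clock and Gaussian moment bounds (Lemma 5) |

Two observations make this possible.

The first is that the reflection and half-turn dynamics carry a hidden momentum $v_t$, defined in (9). It does not jump at reflections, and the large harmonic force cancels from its equation of motion.

The second is that such a momentum gives a spectral gap directly. Suppose $f=\nabla V\cdot\nabla w-\operatorname{tr}\nabla^2w$. The quantity $v_t\cdot\nabla w(x_t)$ has mean drift proportional to $-f(x_t)$, yet its $L^2$ norm never exceeds $\alpha^{-1/2}\|f\|$. So $f(x_t)$ cannot stay close to $f(x_0)$ for much longer than $\alpha^{-1/2}$.

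### Borrowed ideas

The reflection, the half-turn with a random reference point, the capped clock and the coupling to an ideal process come from [1]. That paper builds on the proximal sampler [8], the bouncy particle sampler [9] and the boomerang sampler [10]. Persistent momentum and Gaussian reference points also appear in [2]. The bound on $a\cdot h'$ in Lemma 3 has a counterpart in [1, App. C.2].

The test function $v\cdot\nabla w$, estimated by Bochner's identity, is standard in hypocoercivity [11, 12, 13]. We use it as a dual certificate for a spectral gap, in the spirit of [14]. Random integration times are familiar from Hamiltonian Monte Carlo [15].

## 2. Three standard facts

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|U\|=(\mathbb E|U|^2)^{1/2}$. For functions on $\mathbb R^d$ the expectation is under $\mu$. The standard Gaussian density on $\mathbb R^d$ is $\varphi$.

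**(A) Poincaré's inequality** [16]. If $q\propto e^{-W}$ and $\nabla^2W\succeq mI$ with $m>0$, then $\operatorname{Var}_q u\le m^{-1}\,\mathbb E_q|\nabla u|^2$ for all $C^1$ functions $u\in L^2(q)$.

**(B) The Maurey–Pisier inequality** [17]. If $G,G'$ are independent with law $\mathcal N(c,I)$ and $\psi\in C^1$, then
$$
\mathbb E\,e^{\psi(G)-\psi(G')}\le\mathbb E\,e^{\pi^2|\nabla\psi(G)|^2/8}.
$$
For $c=0$, this follows by differentiating $\psi$ along $G\sin\theta+G'\cos\theta$, $0\le\theta\le\pi/2$, and applying Jensen's inequality in $\theta$.

**(C) Bochner's identity and density** (see [18]). For $w\in C_c^\infty$, let $f=\nabla V\cdot\nabla w-\operatorname{tr}\nabla^2w$. Then $\mathbb E_\mu f=0$, and
$$
\|\nabla w\|\le\alpha^{-1/2}\|f\|,\qquad 
\|\nabla^2w\|^2+\mathbb E_\mu[\nabla w\cdot\nabla^2V\,\nabla w]=\|f\|^2. \tag{4}
$$
Such functions $f$ are dense among the mean-zero functions in $L^2(\mu)$.

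We recall the proof. Integration by parts gives $\mathbb E_\mu[fu]=\mathbb E_\mu[\nabla w\cdot\nabla u]$ for $u\in C^1$. Taking $u=1$ gives the mean. Taking $u=w$ and using (A) gives the inequality in (4). Taking $u=f$ and integrating by parts once more gives the identity.

For density, let $u\in L^2(\mu)$ be orthogonal to every such $f$. The distributional Laplacian of $ue^{-V}$ is then $-\operatorname{div}(ue^{-V}\nabla V)\in H^{-1}_{\rm loc}$, so $u\in H^1_{\rm loc}$. Hence $\mathbb E_\mu[\nabla u\cdot\nabla(\chi^2u)]=0$ for $\chi\in C_c^\infty$, which gives $\|\chi\nabla u\|\le2\|u\nabla\chi\|$. Letting $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$ shows that $u$ is constant.

## 3. The algorithm and its ideal version

Put $\ell=10L$. Replacing $V(x)$ by $V(\sqrt\eta\,x)$, and rescaling the input and output accordingly, multiplies $\alpha$ and $\beta$ by $\eta$. It does not change $\kappa$, the divergences or the number of queries. So we may assume
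$$
\beta=\frac1{100\sqrt{\ell(d+\ell)}},\qquad \alpha=\frac\beta\kappa. \tag{5}
$$
Set
$$
N=\lceil\alpha^{-1/2}\rceil,\qquad J=\bigl\lceil400\bigl(\Delta+2\log(1/\varepsilon)\bigr)\bigr\rceil .
$$

The state consists of a position $x$, an anchor $y$ and a velocity $p$.

> **A half-turn** lasts time $\pi$ and has three steps.
>
> 1. Draw a reference point $\tilde x$ from $n_y:=\mathcal N(y-\nabla V(y),I)$, and set $g=\nabla V(\tilde x)$.
> 2. Follow $\dot x=p$, $\dot p=y-g-x$ for time $\pi$. At each ring of a rate-one Poisson clock, compute
> $$h=\nabla V(x)-g,\qquad\lambda=(p\cdot h)_+ ,$$
> and with probability $\min(1,\lambda)$ *bounce*: replace $p$ by $p-2(p\cdot h)h/|h|^2$.
> 3. Replace $y$ by $2x-y$.
>
> **A round** starts from a position $x$. With probability $1/2$ it returns $x$. Otherwise it draws $y\sim\mathcal N(x,I)$, $p\sim\mathcal N(0,I)$ and $\tau\sim\mathrm{Unif}[0,\pi N]$ independently. It then runs consecutive half-turns, stops at time $\tau$, and returns the position at that time.
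>
> **The algorithm** performs $J$ rounds, starting from the given sample of $\mu_0$.

The flow in step 2 is an explicit rotation of $(x,p)$ about $(y-g,0)$ and needs no queries. A half-turn therefore costs $2+\pi$ queries in expectation.

For the analysis, let
$$
q_y(x)\propto e^{-V(x)-|x-y|^2/2}.
$$
This is the conditional density of $X\sim\mu$ given $Y=y$, when $Y\sim\mathcal N(X,I)$. The **ideal process** differs from the algorithm in two ways.

* In step 1, if the densities satisfy $n_y(\tilde x)>3q_y(\tilde x)$, then $\tilde x$ is *replaced* by an independent draw from $q_y$ before $g$ is computed. The resulting density $r_y$ of $\tilde x$ satisfies
$$
r_y\le4q_y. \tag{6}
$$
* In step 2, bounces occur at rate $\lambda$ instead of $\min(1,\lambda)$.

The ideal process is never simulated. In Lemmas 2, 3, 5 and Proposition 4, $(x_t,y_t,p_t,\tilde x_t)_{t\ge0}$ denotes the right-continuous trajectory of consecutive ideal half-turns. It starts from $x_0\sim\mu$, with $y_0$ and $p_0$ drawn as in a round.

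**Lemma 2.** *The ideal process is well defined. At every time $t$, its state has density*
$$
\mu(x)\,\varphi(y-x)\,\varphi(p)\,r_y(\tilde x). \tag{7}
$$

*Proof.* Step 3 negates $y-x$, so it preserves the law of $(x,y,p)$ under (7). Step 1 then draws $\tilde x$ from $r_y$. It remains to show that, for fixed $y$ and $g$, step 2 preserves $\nu(x,p)=q_y(x)\varphi(p)$ at all times.

Let $F_t$ be the flow and $S$ the bounce map, taken to be the identity where $h=0$. Both preserve Lebesgue measure and the distance to $(y-g,0)$. So each path stays in a ball centred at that point, on which $\lambda$ is bounded by some $\Lambda>0$. This rules out explosion. It also lets us restrict $\nu$ to such a ball.

On the ball, the process follows the flow and applies a kernel $Q$ at the rings of a rate-$\Lambda$ clock, where $Q$ applies $S$ with probability $\lambda/\Lambda$. The map $S$ is an involution with $\nu\circ S=\nu$ and $\lambda-\lambda\circ S=p\cdot h$. Therefore $\nu Q$ has density $(1-p\cdot h/\Lambda)\nu$. Along the flow,
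$$
\tfrac{\mathrm d}{\mathrm dt}\log\nu=-p\cdot(\nabla V(x)+x-y)-p\cdot(y-g-x)=-p\cdot h .
$$
Together these give $\frac{\mathrm d}{\mathrm ds}\bigl[e^{-\Lambda s}\,\nu\circ F_{-s}\bigr]=-\Lambda e^{-\Lambda s}\,(\nu Q)\circ F_{-s}$. Integrating over $[0,t]$ shows that the constant family $\nu_t=\nu$ solves
$$
\nu_t=e^{-\Lambda t}\,\nu F_t+\int_0^t\Lambda e^{-\Lambda s}\,\nu_{t-s}QF_s\,\mathrm ds,
$$
where $F_s$ acts on measures by push-forward. The law of the process started from $\nu$ solves the same equation, by conditioning on the last ring before $t$. If $\delta$ is the supremum over $[0,\pi]$ of the total variation distance between these two solutions, then $\delta\le(1-e^{-\Lambda\pi})\delta$. Hence $\delta=0$. ∎

From now on, $X\sim\mu$, $Y\sim\mathcal N(X,I)$, and $X'$ is a conditionally independent copy of $X$ given $Y$. By (6) and (7), for every measurable $\Psi\ge0$,
$$
\mathbb E\,\Psi(x_t,\tilde x_t)\le4\,\mathbb E\,\Psi(X,X'). \tag{8}
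$$

## 4. An ideal round has a constant spectral gap

We first show that the residual force $h_t=\nabla V(x_t)-\nabla V(\tilde x_t)$ is small in the direction $\nabla w$.

**Lemma 3.** *For $w$ and $f$ as in (C), and every $t$, we have $\|\nabla w(x_t)\cdot h_t\|\le\frac12\|f\|$.*

*Proof.* Let $h'=\nabla V(X)-\nabla V(X')$. By (8), it suffices to show $\|\nabla w(X)\cdot h'\|\le\frac14\|f\|$. Write $\nabla w(X)=a+b$, where $a=\mathbb E[\nabla w(X)\mid Y]$. The conditional potential $W=-\log q_Y$ satisfies $\nabla^2W\succeq I$. Applying (A) conditionally to each coordinate of $\nabla w$, and then using (4), gives
$$
\|b\|\le\|\nabla^2w\|\le\|f\| .
$$

*The term $a$.* Apply (A) conditionally to the function $a\cdot\nabla V$. Using $(\nabla^2V)^2\preceq\beta\,\nabla^2V$ and (4), we get
$$
\|a\cdot h'\|\le\sqrt2\,\|\nabla^2V(X)\,a\|
\le\sqrt2\,\bigl(\|\nabla^2V\,\nabla w\|+\beta\|b\|\bigr)
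\le\sqrt2\,(\sqrt\beta+\beta)\,\|f\| .
$$

*The term $b$.* We have $\|b\cdot h'\|\le\beta R$, where $R^2=\mathbb E\bigl[|b|^2|X-X'|^2\bigr]$. This is finite because $b$ is bounded. By strong convexity,
$$
|X-X'|^2\le(X-X')\cdot\bigl(\nabla W(X)-\nabla W(X')\bigr).
$$
Multiply by $|b|^2$ and, conditionally on $Y$, integrate by parts in $X$ and in $X'$. This gives
$$
R^2\le2d\,\|b\|^2+2\,\mathbb E\bigl[(X-X')\cdot\nabla^2w(X)\,b\bigr]\le2d\,\|f\|^2+2R\,\|f\| .
$$
Thus $R\le(1+\sqrt{1+2d})\,\|f\|\le3\sqrt d\,\|f\|$.

By (5), $\beta\le\beta\sqrt d\le1/100$. Therefore $\sqrt2(\sqrt\beta+\beta)+3\beta\sqrt d<1/4$. ∎

**Proposition 4.** *Let $\tau\sim\mathrm{Unif}[0,\pi N]$ be independent of the trajectory. For every mean-zero $f\in L^2(\mu)$,*
$$
\|f(x_\tau)-f(x_0)\|\ge\tfrac1{10}\|f\| .
$$

*Proof.* Both $x_0$ and $x_\tau$ have law $\mu$, so both sides are continuous in $f\in L^2(\mu)$. By (C) we may assume $f=\nabla V\cdot\nabla w-\operatorname{tr}\nabla^2w$ with $w\in C_c^\infty$.

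*The hidden momentum.* Let $\theta\in[0,\pi)$ be $t$ modulo $\pi$, and define
$$
v_t=(y_t-x_t)\cos\theta+p_t\sin\theta. \tag{9}
$$
By Lemma 2, $v_t$ is a standard Gaussian vector independent of $x_t$.

A half-turn ends with $v=x-y$, and the next one starts with $v=(2x-y)-x=x-y$. So $v$ does not jump between half-turns. Between bounces,
$$
\dot v=-p\cos\theta-(y-x)\sin\theta+(y-g-x)\sin\theta+p\cos\theta=-g\sin\theta .
$$
Let $\hat h=h/|h|$, or any fixed unit vector if $h=0$. Bounces occur at rate $|h|\,(p\cdot\hat h)_+$, and each one changes $v$ by $-2\sin\theta\,(p\cdot\hat h)\,\hat h$.

*The drift.* Put $\Phi_t=v_t\cdot\nabla w(x_t)$. By (4), $\|\Phi_t\|=\|\nabla w\|\le N\|f\|$. By the preceding paragraph, $\Phi_t$ has drift
$$
B_t=v\cdot Hp-\sin\theta\;g\cdot\nabla w-2\sin\theta\,(p\cdot\hat h)_+^2\,h\cdot\nabla w,\qquad H=\nabla^2w(x),
$$
with everything evaluated at time $t$. Precisely, $\Phi_t-\Phi_0-\int_0^tB_s\,\mathrm ds$ is the sum of the jumps of $\Phi$ minus its compensator. The expected total absolute size of these jumps is at most $\int_0^t\mathbb E|h_s\cdot\nabla w(x_s)|\,\mathrm ds<\infty$. So this process is a martingale (Dynkin's formula; see [19]).

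Substituting $g=\nabla V(x)-h$ gives $B_t=-f(x_t)\sin\theta+\xi_1+\xi_2$, where
$$
\begin{aligned}
\xi_1&=\cos\theta\;(y-x)\cdot Hp+\sin\theta\;(p\cdot Hp-\operatorname{tr}H),\\
\xi_2&=\sin\theta\;\bigl(1-2(p\cdot\hat h)_+^2\bigr)\,h\cdot\nabla w .
\end{aligned}
$$
By Lemma 2, $p$ is a standard Gaussian independent of $(x,y,\tilde x)$, and $y-x$ is a standard Gaussian independent of $x$. For a scalar standard Gaussian $\gamma$, the variable $2\gamma_+^2$ has mean $1$ and variance $5$. Hence $\xi_1$ and $\xi_2$ have mean zero given $x_t$. By (4) and Lemma 3,
$$
\|\xi_1\|^2=(\cos^2\theta+2\sin^2\theta)\,\|\nabla^2w\|^2\le2\|f\|^2,\qquad\|\xi_2\|^2\le\tfrac54\|f\|^2 .
$$
Since $1+(\sqrt2+\sqrt5/2)^2<9$, we conclude that
$$
\mathbb E[f(x_t)B_t]=-\|f\|^2\sin\theta,\qquad\|B_t\|\le3\|f\|. \tag{10}
$$

*Averaging over time.* The average of $\sin\theta$ is $2/\pi$, so (10) gives
$$
\mathbb E[f(x_\tau)B_\tau]=-\frac2\pi\|f\|^2 .
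$$
On the other hand, $f(x_0)$ is bounded and $\mathbb E[\Phi_0\mid x_0]=0$. The martingale property therefore gives
$$
\mathbb E[f(x_0)B_\tau]=\frac1{\pi N}\,\mathbb E\Bigl[f(x_0)\int_0^{\pi N}B_t\,\mathrm dt\Bigr]
=\frac{\mathbb E[f(x_0)\Phi_{\pi N}]}{\pi N}\ge-\frac1\pi\|f\|^2 .
$$
Subtract, and apply Cauchy–Schwarz and (10):
$$
\frac1\pi\|f\|^2\le\mathbb E\bigl[(f(x_0)-f(x_\tau))\,B_\tau\bigr]\le3\,\|f\|\,\|f(x_0)-f(x_\tau)\| .
$$
The claim follows because $3\pi<10$. ∎

## 5. The algorithm rarely departs from the ideal process

**Lemma 5.** *In each ideal half-turn, the reference point is replaced with probability at most $e^{-\ell}$. At every time $t$, we have $\mathbb E(\lambda_t-1)_+\le e^{-\ell}$.*

*Proof.* Let $Z$ be a standard Gaussian vector independent of $(X,Y)$, and put $s=8\ell^2\beta^2$. By (5), $s\le1/4$ and
$$
M:=\mathbb E\,e^{s|Z|^2}=(1-2s)^{-d/2}\le e^{2sd}\le e^{\ell/600}.
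$$
Since $\beta\le1$, we have $u\cdot\nabla V(x)-V(x)\le|u|^2/2-V(x-u)$ for all $u,x$. Exponentiating and integrating in $x$ gives $\mathbb E\,e^{u\cdot\nabla V(X)}\le e^{|u|^2/2}$. Taking $u=\sqrt{2s}\,Z$ and averaging over $Z$ yields
$$
\mathbb E\,e^{s|\nabla V(X)|^2}\le M. \tag{11}
$$

*Replacements.* By Lemma 2, the anchor and the proposed reference point have the joint law of $Y$ and $G=Y-\nabla V(Y)+Z$. Let $G'$ be a conditionally independent copy of $G$ given $Y$. Put $\psi(x)=V(x)-x\cdot\nabla V(Y)$. Then $q_Y\propto n_Ye^{-\psi}$, so
$$
\frac{n_Y(G)}{q_Y(G)}=\mathbb E\bigl[e^{\psi(G)-\psi(G')}\bigm|Y,G\bigr].
$$
Also,
$$
|\nabla\psi(G)|\le\beta\,|G-Y|\le\beta\,\bigl(|Z|+|Y-X|+|\nabla V(X)|\bigr),
$$
and the three terms on the right are independent. Apply Jensen's inequality, then (B) to $\ell\psi$ conditionally on $Y$, and then (11):
$$
\mathbb E\Bigl(\frac{n_Y(G)}{q_Y(G)}\Bigr)^{\ell}
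\le\mathbb E\,e^{\pi^2\ell^2|\nabla\psi(G)|^2/8}
\le\mathbb E\,e^{s(|Z|^2+|Y-X|^2+|\nabla V(X)|^2)}\le M^3 .
$$
By Markov's inequality, the replacement probability is at most $3^{-\ell}M^3\le e^{-\ell}$.

*The rate.* For real $u$ we have $(u-1)_+\le\frac14e^{2\ell(u-1)}$. Take $u=p_t\cdot h_t$, integrate over the Gaussian $p_t$, and use (8):
$$
\mathbb E(\lambda_t-1)_+\le e^{-2\ell}\,\mathbb E\,e^{2\ell^2\beta^2|X-X'|^2}
\le e^{-2\ell}\,\mathbb E\,e^{\frac s2(|X-Y|^2+|X'-Y|^2)}\le e^{-2\ell}M\le e^{-\ell}.
$$
The third inequality is Cauchy–Schwarz, since $X-Y$ and $X'-Y$ are each standard Gaussian. ∎

## 6. Proof of Theorem 1

Let $\rho=\mathrm d\mu_0/\mathrm d\mu$, so that $\|\rho\|\le e^{\Delta/2}$.

**Mixing of the ideal process.** Let $K$ be the transition kernel of an ideal round. It preserves $\mu$ by Lemma 2. For mean-zero $f\in L^2(\mu)$, Jensen's inequality and Proposition 4 give
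$$
\|Kf\|^2\le\Bigl\|\frac{f(x_0)+f(x_\tau)}2\Bigr\|^2
=\|f\|^2-\frac14\|f(x_\tau)-f(x_0)\|^2\le\Bigl(1-\frac1{400}\Bigr)\|f\|^2 .
$$
For a Borel set $A$, take $f=\mathbf 1_A-\mu(A)$, which has norm at most $1/2$. Then
$$
|\mu_0K^J(A)-\mu(A)|=|\mathbb E_\mu[\rho\,K^Jf]|\le\tfrac12\,e^{\Delta/2-J/800}\le\varepsilon/2. \tag{12}
$$

**Coupling.** Generate the ideal bounces as the union of ordinary bounces, at rate $\min(1,\lambda)$, and excess bounces, at rate $(\lambda-1)_+$. Let $\mathcal E$ be the event that the $J$ ideal rounds contain a replacement or an excess bounce. When the algorithm and the ideal process use the same randomness, they agree outside $\mathcal E$.

If the ideal process starts from $\mu$, then so does each of its rounds. Extend each round to its full $N$ half-turns and count expected events. Lemma 5 gives
$$
\mathbb P_\mu(\mathcal E)\le JN(1+\pi)e^{-\ell}\le5JNe^{-\ell}.
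$$
Starting from $\mu_0$ instead multiplies the law of the whole run by $\rho$ evaluated at its initial point. So Cauchy–Schwarz gives
$$
\mathbb P_{\mu_0}(\mathcal E)\le\bigl(5JNe^{\Delta-\ell}\bigr)^{1/2}.
$$
Our parameters satisfy $L\ge2$, $J\le800L$, $N\le50\sqrt{d\kappa L}$ and $d\kappa e^\Delta\varepsilon^{-2}\le e^{2L}$. Therefore
$$
20JNe^\Delta\varepsilon^{-2}\le8\cdot10^5L^{3/2}e^{2L}\le e^{10L}=e^\ell,
$$
and $\mathbb P_{\mu_0}(\mathcal E)\le\varepsilon/2$. Together with (12), this shows that the law of the algorithm's output is within $\varepsilon$ of $\mu$.

**Cost.** The expected number of gradient queries is at most $(2+\pi)JN$. We have $J\le800(\Delta+\log(1/\varepsilon))$, and (5) gives $N\le11\sqrt\kappa\,(\ell(d+\ell))^{1/4}$. Since $\ell=10L$, this proves (2). ∎

## 7. Remarks

1. Strong convexity of $V$ was used only through Poincaré's inequality for $\mu$, in (4). So Theorem 1 holds, with the same proof, if $0\preceq\nabla^2V\preceq\beta I$ and $\mu$ has Poincaré constant at most $1/\alpha$, where $\alpha\le\beta$. Up to logarithmic factors, this extension is already in [2].

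2. Lemmas 2 and 3 and Proposition 4 hold for every reference density satisfying (6), including $r_y=q_y$. They also hold if $p$ is redrawn between half-turns, because $v$ does not depend on $p$ at those times. They therefore apply to the ideal half-turn and reflection of [1] as they stand. The change that shortens the mixing proof is the refreshment rule: we redraw $y$ given $x$ after a random time, whereas [1] occasionally redraws $x$ given $y$.
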